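\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\I}{\mathbb I}
\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bU}{\mathbf U}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bM}{\mathbf M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\fn}{\mathfrak n}
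\newcommand{\pt}{\partial_t}
\newcommand{\pn}{\partial_{\mathbf n}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\io}{\int_\Omega}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[Viscoelastic two-phase flows in three dimensions]{Global solutions of a diffuse interface model for viscoelastic two-phase flows in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an Oldroyd-B/Cahn--Hilliard system with stress diffusion, unmatched densities, phase-dependent viscosity and shear modulus, and a singular potential. Liu and Trautwein constructed weak solutions in two dimensions for square integrable initial tensors. We prove global existence in two and three dimensions for data of merely finite energy, without modifying the model. In two dimensions the solutions are ordinary weak solutions for positive times. In three dimensions the momentum and Cahn--Hilliard equations hold in the usual weak sense. The tensor equation holds in renormalized form, with a signed defect that is controlled by the energy inequality and vanishes for regular solutions. Some weakening of the solution concept is unavoidable: we show that the literal three-dimensional version of the theorem of Liu and Trautwein is false. The key to existence is a higher integrability estimate for the elastic stress, valid for any ratio of the shear moduli.
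\end{abstract}

\maketitle

\section{Introduction}

This article deals with the phase field model of Mokbel--Abels--Aland \cite{MAA} for two incompressible viscoelastic fluids, in the version with stress diffusion analyzed by Liu--Trautwein \cite{LT}. Let $\Omega\subset\R^d$, $d\in\{2,3\}$, and $Q_T=\Omega\times(0,T)$. With the normalization of \cite{LT}, the system in $Q_T$ is
\begin{subequations}\label{model}
\begin{align}
\pt(\rho\bu)+\Div\big(\bu\otimes(\rho\bu+\bJ)\big)+\nabla\pi
&=\Div(\mathbb S-\nabla\phi\otimes\nabla\phi),\qquad \Div\bu=0,\label{mom}\\
\pt\B+\bu\cdot\nabla\B&=\LL+\frac{\kappa}{\mu}\Delta\B,\label{Beq}\\
\pt\phi+\bu\cdot\nabla\phi&=\Div(m\nabla q),\label{phieq}\\
q&=-\Delta\phi+W'(\phi)+\frac{\mu'}2\psi(\B).\label{qeq}
\end{align}
\end{subequations}
The unknowns are the velocity $\bu$, the pressure $\pi$, the order parameter $\phi$, the chemical potential $q$ and the symmetric positive definite tensor $\B$. The density $\rho$, the viscosity $\nu$, the mobility $m$ and the shear modulus $\mu$ are functions of $\phi$, and
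\begin{gather*}
\bJ=-\rho'm\nabla q,\qquad \mathbb S=2\nu D\bu+\mu(\B-\I),\qquad D\bu=\tfrac12(\nabla\bu+\nabla\bu^\top),\\
\LL=\nabla\bu\,\B+\B\nabla\bu^\top-\B+\I,\qquad \psi(\B)=\tr\B-\ln\det\B-d.
\end{gather*}
The capillary force in \eqref{mom} differs by a gradient from the force $q\nabla\phi+\frac\mu2\nabla\psi(\B)$ used in \cite{LT}. We prescribe $(\bu,\phi,\B)(0)=(\bu_0,\phi_0,\B_0)$, and we require that $\bu$, $\pn\phi$, $\pn q$ and $\pn\B$ vanish on $\partial\Omega$.

Smooth solutions satisfy $\ddt\cE+\cD=0$, where
\begin{align*}
\cE&=\io\Big(\frac\rho2|\bu|^2+\frac\mu2\psi(\B)+\frac12|\nabla\phi|^2+W(\phi)\Big),\\
\cD&=\io\Big(2\nu|D\bu|^2+m|\nabla q|^2+\frac\mu2\tr(\B+\B^{-1}-2\I)+\frac\kappa2\cG\Big),
\end{align*}
and $\cG=\sum_i|\B^{-1/2}\partial_i\B\,\B^{-1/2}|^2$. The energy bounds $\B$ only in $L^\infty(0,T;L^1)$. This neither excludes concentrations of the elastic stress nor gives a meaning to the product $\nabla\bu\,\B$.

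\subsection{State of the Art}
Without elasticity, \eqref{model} is the model of Abels--Garcke--Gr\"un \cite{AGG}, which has weak solutions in two and three dimensions by Abels--Depner--Garcke \cite{ADG}. For a single fluid it is the diffusive Oldroyd-B model. In two dimensions, Barrett--Boyaval \cite{BB} constructed weak solutions of that model and Constantin--Kliegl \cite{CK} proved global regularity; see also \cite{WZZ} for creeping flows. The work closest to ours is \cite{LT}, which gives weak solutions of the full system for $d=2$ and $\B_0\in L^2$.

In three dimensions, large data results are available for other constitutive laws. Bathory--Bul\'{\i}\v{c}ek--M\'alek \cite{BBM} add a quadratic term to the elastic energy, and so does the phase field model of \cite{GT}. Giesekus fluids, which have quadratic relaxation, are treated in \cite{BLM,BLW}. Two-phase models of Peterlin and of viscoelastoplastic type are treated in \cite{Br,CLT}. The energy-variational theory of \cite{ALR} assumes a superlinear energy.

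For the Hookean dumbbell model, whose formal closure is the diffusive Oldroyd-B model, Barrett--S\"uli \cite{BS} and D\c{e}biec--S\"uli \cite{DS} obtained three-dimensional solutions with a defect measure in the \emph{momentum} equation. In \cite{DS} the missing $L^2$ bound for the stress is identified as the main obstacle for the Oldroyd-B model itself. We know of no large data existence result for \eqref{model} in three dimensions. Even for a single fluid, we know of none in which the elastic stress is identified without a defect.

\subsection{Main results}
The following hypotheses include those of \cite{LT}, where $\mu'$ is also assumed to be positive.

\begin{assumption}\label{ass}
The domain $\Omega$ is bounded and smooth, and $T,\kappa>0$. Moreover:
\begin{enumerate}[label=\textbf{(H\arabic*)}]
\item $\rho(\phi)=\frac{1-\phi}2\rho_1+\frac{1+\phi}2\rho_2$ with $\rho_1,\rho_2>0$.
\item The functions $m,\nu\in C([-1,1])$ and $\mu\in C^1([-1,1])$ are positive. Either $\mu'>0$ on $[-1,1]$, or $\mu$ is constant.
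\item $W\in C([-1,1])\cap C^2((-1,1))$, $W'(s)\to\pm\infty$ as $s\to\pm1$, and $W''\ge-\omega$ for some $\omega\ge0$.
\end{enumerate}
\end{assumption}

The case $\mu'<0$ follows by relabeling the fluids. We call the data \emph{admissible} if $\bu_0\in L^2_\sigma$, if $\phi_0\in H^1$ satisfies $|\phi_0|\le1$ and has mean value in $(-1,1)$, and if $\B_0$ is symmetric positive definite a.e.\ with $\psi(\B_0)\in L^1$. Their energy is denoted by $\cE_0$.

We renormalize \eqref{Beq} by resolvents. For $\lambda>0$ let
\[
R_\lambda=R_\lambda(\B)=(\B+\lambda\I)^{-1},\qquad
\Gamma_\lambda=\sum_i\partial_iR_\lambda\,R_\lambda^{-1}\,\partial_iR_\lambda .
\]
Multiplying \eqref{Beq} by $R_\lambda$ from both sides shows that, for regular $\B$, it is equivalent to
\begin{equation}\label{Req}
\mu\big(\pt R_\lambda+\bu\cdot\nabla R_\lambda+R_\lambda\LL R_\lambda\big)-\kappa\Delta R_\lambda+2\kappa\Gamma_\lambda=0 .
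\end{equation}
Here $|R_\lambda\LL R_\lambda|\le C_\lambda(1+|\nabla\bu|)$. By Lemma \ref{lem:matrix},
\begin{equation}\label{Gdef}
\cG=2\int_0^\infty\tr\Gamma_\lambda\,\mathrm d\lambda ,
\end{equation}
and we take this as the definition of $\cG$ when only the resolvents are weakly differentiable. To define $\mu\,\pt R_\lambda$, we set $R_\lambda(t)=R_\lambda(\B_0)$ for $t<0$ and
\begin{equation}\label{Ih}
I_h(f,R_\lambda)=\int_{Q_T}f:\frac{R_\lambda(t)-R_\lambda(t-h)}h,\qquad I_0=\lim_{h\downarrow0}I_h .
\end{equation}

\begin{definition}\label{def:gen}
A quadruple $(\bu,\phi,q,\B)$ is a \emph{generalized solution} of \eqref{model} with exponent $p\in(1,2]$ if the following hold.
\begin{enumerate}[label=(\roman*)]
\item $|\phi|<1$ and $\B$ is symmetric positive definite a.e.\ in $Q_T$, and for all $\lambda>0$
\begin{gather*}
\bu\in C_w([0,T];L^2_\sigma)\cap L^2(0,T;H^1_0),\qquad
\phi\in C_w([0,T];H^1)\cap L^p(0,T;W^{2,p}),\\
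\B,\ W'(\phi)\in L^p(Q_T),\qquad q,\ \ln\det\B,\ R_\lambda\in L^2(0,T;H^1),\qquad \Gamma_\lambda\in L^1(Q_T).
\end{gather*}
\item $\bu(0)=\bu_0$, and for all $t$ and all solenoidal $\bw\in C_c^\infty(\Omega\times[0,T])$,
\begin{equation}\label{weak-u}
\Big[\io\rho\bu\cdot\bw\Big]_0^t=\int_0^t\!\!\io\Big(\rho\bu\cdot\pt\bw+\big(\bu\otimes(\rho\bu+\bJ)+\nabla\phi\otimes\nabla\phi-\mathbb S\big):\nabla\bw\Big).
\end{equation}
\item Equation \eqref{qeq} holds a.e., $\pn\phi=0$, and for all $t$ and all $\xi\in H^1$,
\begin{equation}\label{weak-phi}
\io(\phi(t)-\phi_0)\xi=\int_0^t\!\!\io(\phi\bu-m\nabla q)\cdot\nabla\xi .
\end{equation}
\item For each $\lambda>0$ there is a finite measure $\fn_\lambda$ on $\overline\Omega\times[0,T)$, with values in the positive semidefinite matrices, such that
\begin{multline}\label{weak-R}
I_0(\mu\CC,R_\lambda)+\int_{Q_T}\Big(\mu\big(\bu\cdot\nabla R_\lambda+R_\lambda\LL R_\lambda\big):\CC\\
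+\kappa\nabla R_\lambda:\nabla\CC+2\kappa\Gamma_\lambda:\CC\Big)=-\int\CC:\mathrm d\fn_\lambda
\end{multline}
for all symmetric Lipschitz $\CC$ on $\overline{Q_T}$ that vanish near $t=T$. This includes the existence of the limit $I_0$.
\item For a.e.\ $t\in(0,T)$,
\begin{equation}\label{energy}
\cE(t)+\int_0^t\cD+\frac12\int_0^\infty\tr\fn_\lambda\big(\overline\Omega\times[0,t)\big)\,\mathrm d\lambda\le\cE_0 .
\end{equation}
\end{enumerate}
\end{definition}

We say that \eqref{Beq} \emph{holds weakly} on $[t_0,t_1]$ if $\B\in C_w([t_0,t_1];L^2)\cap L^2(t_0,t_1;H^1)$ and
\begin{equation}\label{weak-B}
\Big[\io\B:\CC\Big]_{t_0}^t=\int_{t_0}^t\!\io\Big(\B:(\pt\CC+\bu\cdot\nabla\CC)+\LL:\CC-\kappa\nabla\B:\nabla\frac{\CC}{\mu}\Big)
\end{equation}
for all $t\in[t_0,t_1]$ and all symmetric $\CC\in C^\infty(\overline{Q_T})$. A \emph{weak solution} satisfies (i)--(iii) with $p=2$, satisfies \eqref{Beq} weakly on $[0,T]$ with $\B(0)=\B_0$, and satisfies $\cE(t)+\int_0^t\cD\le\cE_0$ for a.e.\ $t$. This is the notion of \cite{LT}, except that the energy inequality there records, in place of $\cG$, a multiple of $|\nabla\ln\det\B|^2$.

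\begin{theorem}[Proved in Section \ref{sec:limit}]\label{thm:main}
Let $d\in\{2,3\}$ and let Assumption \ref{ass} hold. There is $p>1$, depending only on $\mu$ and $\kappa$, such that \eqref{model} has a generalized solution with exponent $p$ for all admissible data. It attains the initial tensor in the sense that
\begin{equation}\label{initial}
\lim_{\delta\downarrow0}\frac1\delta\int_0^\delta\|\B(t)-\B_0\|_{L^1}\,\mathrm dt=0,
\end{equation}
and it has the following further properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $d=2$, then \eqref{Beq} holds weakly on $[s,T]$ for every $s\in(0,T)$, and
\[
\|\B(s)\|_{L^2}^2+\int_s^T\|\B\|_{H^1}^2\le \frac Cs .
\]
If in addition $\B_0\in L^2$, then it is a weak solution, and the left-hand side is bounded uniformly in $s$.
\item If $d=3$ and $4\mu(1)\max\mu'<\mu(-1)^2$, one can take $p=4/3$. If moreover $\rho$ and $\nu$ are constant, there is an open set $\mathcal O\subset(0,T)$ of full measure such that \eqref{Beq} holds weakly on every compact interval in $\mathcal O$.
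\end{enumerate}
\end{theorem}

Part (a) contains the existence theorem of \cite{LT} and removes the hypothesis $\B_0\in L^2$. The next result shows that Definition \ref{def:gen} admits no spurious regular solutions.

\begin{proposition}[Proved in Section \ref{sec:consistency}]\label{prop:consistent}
Suppose that a generalized solution satisfies $\bu,\phi,\B\in H^1(0,T;L^2)\cap L^2(0,T;H^2)$ and $\bu,\B,\B^{-1}\in L^\infty(Q_T)$. Then all $\fn_\lambda$ vanish, \eqref{Beq} holds a.e., $\pn\B=0$ and $\B(0)=\B_0$.
\end{proposition}

One would like to replace $d=2$ by $d=3$ in the theorem of \cite{LT} without any other change. This is impossible.

\begin{theorem}[Proved in Section \ref{sec:non}]\label{thm:non}
Let $d=3$ and let Assumption \ref{ass} hold with constant $\rho$ and $\nu$. There are admissible data with $\phi_0=0$, $\B_0\in L^2$ and $\B_0\ge\I$ for which \eqref{model} has no weak solution on any time interval $[0,T]$.
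\end{theorem}

The proof uses only the viscous part of the dissipation, so it applies to the definition in \cite{LT} as stated there.

\begin{remark}[A single fluid]
If $\rho,\nu,\mu$ and $\phi_0$ are constant, one can keep $\phi\equiv\phi_0$ throughout the construction. Theorem \ref{thm:main} then gives global solutions of the three-dimensional diffusive Oldroyd-B model with $\B\in L^{4/3}(Q_T)$. They solve the tensor equation in the ordinary weak sense outside a closed null set of times.
\end{remark}

\begin{remark}[What remains open]
For $d=3$ we do not prove that the measures $\fn_\lambda$ vanish, nor that $\nabla\bu\,\B\in L^1(Q_T)$, and we do not address weak--strong uniqueness. Theorem \ref{thm:non} concerns rough data and the class $\B\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. It does not exclude distributional solutions of lower regularity.
\end{remark}

\subsection{Strategy of the Proof}
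The trace of $\B$ is a supersolution of a scalar parabolic equation whose potential $|\nabla\bu|$ lies in $L^2(Q_T)$. For constant $\mu$, testing with a concave power, in the manner of Boccardo--Gallou\"et \cite{BG}, gives $\B\in L^{4/3}(Q_T)$.

For variable $\mu$ the diffusion is not in divergence form. It produces a drift $\nabla\phi$, which by \eqref{qeq} can be as large as $|\B|^{1/2}$. The monotonicity of $\mu$ yields a Hardy-type inequality that absorbs this drift. In general it does so only for very small powers of $\tr\B$, and these give no gain over $L^1$. We therefore smooth a small power at scale $\sqrt\tau$ and then raise it to a large power. Where the smoothed quantity exceeds a critical level, \eqref{qeq} forces $\phi$ to be close to $-1$ on average, so that the diffusivity is almost constant. Summing over the scales gives the $L^p$ bound.

This bound removes concentrations of the stress. It also gives $\phi$ more than half a derivative in time, while $R_\lambda$ has half a derivative. Hence $\mu(\phi)\pt R_\lambda$ is stable under approximation, by the argument behind Young's integral \cite{Yo}. This is what links the defects to the energy inequality. Renormalized solutions with a signed defect appear in \cite{AV}, and the combination of a one-sided balance law with a global energy balance is familiar from \cite{FN}.

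For Theorem \ref{thm:non} we superpose shrinking copies of Gavrilov's compactly supported Euler flow \cite{Ga}. They stretch $\B$ by arbitrarily large factors before diffusion can act.

\subsection{Outline}
Section \ref{sec:prelim} collects auxiliary results, and Section \ref{sec:reg} constructs approximate solutions. The main estimates are proved in Section \ref{sec:est}, and the limit is taken in Section \ref{sec:limit}. Section \ref{sec:non} contains the counterexample. No result of \cite{LT} is used.

\section{Preliminaries}\label{sec:prelim}

Function spaces are over $\Omega$ unless stated otherwise, and $\|\cdot\|_r$ is the $L^r$ norm in space. We write $\cB(x,r)$ for a ball and $\mathbb P$ for the Helmholtz projection onto $L^2_\sigma$. We use $(\nabla\bu)_{ij}=\partial_j\bu_i$ and order symmetric matrices as quadratic forms. The function $W_0(s)=W(s)+\frac\omega2s^2$, extended by $+\infty$ outside $[-1,1]$, is convex.

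\begin{lemma}\label{lem:matrix}
Let $\B\in H^1$ be positive definite a.e., with eigenvalues $b_j$. Then \eqref{Gdef} holds, and
\begin{gather*}
\sum_j(b_j+|\ln b_j|)\le C(1+\psi(\B)),\qquad |\nabla\ln\det\B|^2\le d\,\cG,\\
\lambda|\nabla R_\lambda|^2\le\tr\Gamma_\lambda\le\cG/\lambda .
\end{gather*}
\end{lemma}

\begin{proof}
The first inequality is scalar. The second follows from $\partial_i\ln\det\B=\tr(\B^{-1/2}\partial_i\B\,\B^{-1/2})$. Since $\partial_iR_\lambda=-R_\lambda\partial_i\B R_\lambda$, in an eigenbasis of $\B(x)$ we have
\[
\tr\Gamma_\lambda=\sum_{i,j,k}\frac{|(\partial_i\B)_{jk}|^2}{(b_j+\lambda)^2(b_k+\lambda)},\qquad
\cG=\sum_{i,j,k}\frac{|(\partial_i\B)_{jk}|^2}{b_jb_k}.
\]
Symmetrizing in $j,k$ and integrating in $\lambda$ gives \eqref{Gdef}. These formulas and $R_\lambda^{-1}\ge\lambda\I$ give the remaining bounds.
\end{proof}

\begin{lemma}[The linear tensor equation]\label{lem:linear}
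Let $\bu,a\in L^\infty(0,T;W^{1,\infty})$ with $|\bu|+|\nabla\bu|\le L$ and $0<a_1\le a\le a_2$. Let $\B_0$ be smooth and positive definite on $\overline\Omega$. Then
\[
\pt\B+\bu\cdot\nabla\B=\LL+a\Delta\B,\qquad \pn\B=0,\qquad \B(0)=\B_0,
\]
has a unique solution in $H^1(0,T;L^2)\cap L^2(0,T;H^2)$, and it is positive definite. Its norm in this space and the $L^\infty$ norms of $\B$ and $\B^{-1}$ are bounded in terms of $L,a_1,a_2,\B_0,\Omega,T$ only.
\end{lemma}

\begin{proof}
A Galerkin scheme with Neumann eigenfunctions, tested with $\B-\Delta\B$, gives existence and the first bound without differentiating $a$. The same test gives uniqueness.

Let $l'=-(2L+1)l$ and $k'=2Lk+1$, with $0<l(0)\I\le\B_0\le k(0)\I$. Both $Z=\B-l\I$ and $Z=k\I-\B$ satisfy
\[
\pt Z+\bu\cdot\nabla Z-a\Delta Z-\nabla\bu Z-Z\nabla\bu^\top+Z\ge0 .
\]
Test with the projection $Z_-$ of $Z$ onto the cone of negative semidefinite matrices. We have $\partial Z:\partial Z_-\ge|\partial Z_-|^2$, $\partial Z:Z_-=\partial Z_-:Z_-$ and $ZZ_-=Z_-^2$. Hence $\ddt\|Z_-\|_2^2\le C\|Z_-\|_2^2$, so $Z_-=0$.
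\end{proof}

\begin{lemma}[Cf.\ \cite{AW}]\label{lem:elliptic}
Let $1<r<\infty$. If $\phi\in H^2$, $\pn\phi=0$, $|\phi|<1$ a.e.\ and $-\Delta\phi+W'(\phi)=f\in L^2\cap L^r$, then
$\|\phi\|_{W^{2,r}}+\|W'(\phi)\|_r\le C(1+\|f\|_r)$.
\end{lemma}

\begin{proof}
Test with bounded nondecreasing Lipschitz functions of $\phi$ that approximate $|W_0'|^{r-2}W_0'$. The Laplacian contributes a nonnegative term, so $\|W_0'(\phi)\|_r\le\|f+\omega\phi\|_r$. Elliptic regularity completes the proof.
\end{proof}

\begin{lemma}\label{lem:young}
Let $f,R\in L^2(Q_T)$. Extend $f$ by zero to $t>T$, and $R$ by a time-independent function to $t<0$. Put $\varpi_f(h)=\|f(\cdot+h)-f\|_{L^2(Q_T)}$. If $\|R-R(\cdot-h)\|_{L^2(Q_T)}\le A\sqrt h$ for all $h$, and $I_0(f,R)$ exists, then
\[
|I_h(f,R)-I_0(f,R)|\le A\sum_{j\ge1}(2^{-j}h)^{-1/2}\,\varpi_f(2^{-j}h).
\]
\end{lemma}

\begin{proof}
A shift in time gives
\[
I_{2h}-I_h=\frac1{2h}\int_{Q_T}\big(f(t+h)-f(t)\big):\big(R(t)-R(t-h)\big).
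\]
Apply the Cauchy--Schwarz inequality and sum over the dyadic scales.
\end{proof}

\section{Regularized System}\label{sec:reg}

We discretize only the velocity, because Section \ref{sec:est} needs \eqref{Beq} and \eqref{qeq} pointwise. Let $X_n$ be spanned by the first $n$ Stokes eigenfunctions $\bw_1,\dots,\bw_n$, and let $\bu_0^n$ be the projection of $\bu_0$ onto $X_n$. Extend $\B_0$ by $\I$ and let $\B_0^n$ be its mollification at scale $1/n$. Then $\B_0^n\to\B_0$ in $L^1$, and in $L^2$ if $\B_0\in L^2$. By Jensen's inequality and Vitali's theorem, $\psi(\B_0^n)\to\psi(\B_0)$ in $L^1$. Thus the energy $\cE_0^n$ of $(\bu_0^n,\phi_0,\B_0^n)$ converges to $\cE_0$.

\begin{proposition}\label{prop:reg}
For each $n$ there is a quadruple $(\bu,\phi,q,\B)$ with initial data $(\bu_0^n,\phi_0,\B_0^n)$, with $|\phi|<1$ and $\B$ positive definite a.e., and with
\begin{gather*}
\bu\in H^1(0,T;X_n),\quad \phi\in C_w([0,T];H^1)\cap L^2(0,T;H^2),\quad q\in L^2(0,T;H^1),\\
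\B\in H^1(0,T;L^2)\cap L^2(0,T;H^2),\quad \B,\B^{-1}\in L^\infty(Q_T).
\end{gather*}
It satisfies \eqref{weak-u} for $\bw\in C^1([0,T];X_n)$, Definition \ref{def:gen}\textup{(iii)}, equation \eqref{Beq} a.e.\ with $\pn\B=0$, and $\cE(t)+\int_0^t\cD\le\cE_0^n$ for a.e.\ $t$.
\end{proposition}

\begin{proof}
\emph{Step 1: Galerkin approximation.}
Extend $\rho,\nu,m,\mu$ to bounded functions on $\R$ with positive lower bounds, such that $\rho\in C^2$ and $\mu\in C^1$ have bounded derivatives and $\nu,m$ are continuous. Such an extension of the density is also used in \cite{AB}. Let $W_{0,\delta}$ be the Moreau--Yosida approximation of $W_0$, and set $W_\delta=W_{0,\delta}-\frac\omega2s^2$. For small $\delta$ we have $W_\delta\ge-C$ uniformly, and $W_\delta\le W$ on $[-1,1]$.

Let $\Pi_k$ be the projection onto the span $Y_k$ of the first $k$ Neumann eigenfunctions. We seek $\bu(t)\in X_n$ and $\phi(t)\in Y_k$, with initial values $\bu_0^n$ and $\Pi_k\phi_0$, such that
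\[
q=\Pi_k\Big(-\Delta\phi+W_\delta'(\phi)+\frac{\mu'}2\psi(\B)\Big),\qquad
\io\pt\phi\,\xi=\io(\phi\bu-m\nabla q)\cdot\nabla\xi
\]
for $\xi\in Y_k$ and, with $\bM=\rho\bu+\bJ$,
\begin{multline}\label{galerkin}
\io\Big(\rho\,\pt\bu+\frac{\pt\rho}2\bu\Big)\cdot\bw
+\frac12\io\big((\bM\cdot\nabla)\bu\cdot\bw-(\bM\cdot\nabla)\bw\cdot\bu\big)+\io\mathbb S:\nabla\bw\\
=\io\Big(q-\frac{\mu'}2\psi(\B)\Big)\nabla\phi\cdot\bw
\end{multline}
for $\bw\in X_n$. Here $\B$ is given by Lemma \ref{lem:linear} with $a=\kappa/\mu(\phi)$ and initial value $\B_0^n$.

By the bounds and the uniqueness in that lemma, $(\bu,\phi)\mapsto\B$ is continuous from $C([0,t];X_n\times Y_k)$ to $C([0,t];L^2)$. We thus have a Volterra-type differential equation whose right-hand side is continuous and bounded on bounded sets. Schauder's theorem gives a local solution, which can be continued as long as it stays bounded.

Take $\bw=\bu$ and $\xi=q$, test the equation for $q$ with $\pt\phi$, and test the tensor equation with $\frac\mu2(\I-\B^{-1})$. The last test gives
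\begin{multline*}
\ddt\io\frac\mu2\psi(\B)+\io\Big(\frac\mu2\tr(\B+\B^{-1}-2\I)+\frac\kappa2\cG\Big)\\
=\io\mu(\B-\I):\nabla\bu+\io\frac{\mu'}2\psi(\B)(\pt\phi+\bu\cdot\nabla\phi).
\end{multline*}
The mixed terms cancel in the sum, and we obtain the energy identity with $W_\delta$ in place of $W$. The mean value $\bar\phi$ of $\phi$ is conserved, so the solution is global.

\emph{Step 2: Bounds for fixed $n$.}
The following bounds are uniform in $\delta$ and in $k\ge k(\delta)$. The energy bounds $\bu$ in $L^\infty(0,T;X_n)$, $\phi$ in $L^\infty(0,T;H^1)$ and $\nabla q$ in $L^2(Q_T)$. Hence $\pt\phi$ is bounded in $L^2(0,T;(H^1)')$, and the bounds of Lemma \ref{lem:linear} are uniform. Testing the equation for $q$ with $-\Delta\phi$ bounds $\phi$ in $L^2(0,T;H^2)$.

The mass matrix $(\io\rho\,\bw_i\cdot\bw_j)$ is uniformly positive definite. It is bounded in $H^1(0,T)$, since $\rho'(\phi)\bw_i\cdot\bw_j$ is bounded in $L^\infty(0,T;H^1)$. Therefore \eqref{galerkin} bounds $\bu$ in $H^1(0,T;X_n)$.

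Convexity gives $W_{0,\delta}'(s)(s-s_0)\ge-C$ for $s_0=\bar\phi\pm c\in(-1,1)$, and so
\begin{equation}\label{mean}
W_{0,\delta}'(s)(s-\bar\phi)\ge c\,|W_{0,\delta}'(s)|-C .
\end{equation}
Testing the equation for $q$ with $\phi-\bar\phi$ and with $1$ now bounds $q$ in $L^2(0,T;H^1)$.

\emph{Step 3: Limits.}
Let first $k\to\infty$ and then $\delta\to0$. In both limits, along subsequences, $\bu$ converges in $C([0,T];X_n)$, and $\phi,\B$ converge in $L^2(0,T;H^1)\cap C([0,T];L^2)$. The other bounded quantities converge weakly. This suffices for all terms, including $W_\delta'(\phi)$ in the first limit, because $W_\delta'$ is Lipschitz.

After the first limit the equation for $q$ holds a.e.\ and bounds $W_{0,\delta}'(\phi)$ in $L^2(Q_T)$. By maximal monotonicity its weak limit lies in $\partial W_0(\phi)$. By (H3), $|\phi|<1$ a.e.\ and \eqref{qeq} holds. The energy inequality follows by lower semicontinuity.

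Since $\rho$ is affine on $[-1,1]$, equation \eqref{phieq} now gives $\pt\rho+\Div\bM=0$. Test this with $\frac12\bu\cdot\bw$ and add it to \eqref{galerkin}. By \eqref{qeq}, the right-hand side of \eqref{galerkin} equals $\io\nabla\phi\otimes\nabla\phi:\nabla\bw$, and \eqref{weak-u} follows.
\end{proof}

\section{Stronger Uniform Estimates}\label{sec:est}

In this section $(\bu,\phi,q,\B)$ is the solution from Proposition \ref{prop:reg}. All constants are independent of $n$.

\subsection{Consequences of the Energy Inequality}
By the energy inequality, Lemma \ref{lem:matrix}, and the inequalities of Korn and Poincar\'e,
\begin{equation}\label{basic}
\operatorname*{ess\,sup}_{(0,T)}\big(\|\bu\|_2+\|\phi\|_{H^1}+\|\psi(\B)\|_1+\|\B\|_1\big)+\int_0^T\big(g^2+\|\cG\|_1\big)\le C,
\end{equation}
where
\[
g=1+\|\nabla\bu\|_2+\|q\|_{H^1}+\|\ln\det\B\|_{H^1}.
\]
The mean of $q$ is estimated as above, using \eqref{mean} for $W_0$; since $|\phi|\le1$, the $L^1$ bound for $\psi(\B)$ suffices. Moreover, $\pt\phi$ is bounded in $L^2(0,T;(H^1)')$, and Lemma \ref{lem:elliptic} gives
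\begin{equation}\label{ell}
\|\phi\|_{W^{2,r}}+\|W'(\phi)\|_r\le C_r(g+\|\B\|_r),\qquad 1<r\le6 .
\end{equation}

Put $b=1+\tr\B$, $a=\kappa/\mu(\phi)$, $\underline a=\kappa/\mu(1)$ and $\overline a=\kappa/\mu(-1)$. Let $v=1+\phi$ if $\mu'>0$, and $v=0$ if $\mu$ is constant. Then
\[
0\le v\le2,\qquad \underline a\le a\le\overline a,\qquad \overline a-a\le Av,\qquad |\nabla a|\le A|\nabla v|,
\]
where $A=\kappa\max\mu'/\mu(-1)^2$. The trace of \eqref{Beq} gives $\pt b+\bu\cdot\nabla b-a\Delta b\ge-(1+2|\nabla\bu|)b$. Hence, for $N>1$, the function $w=b^{1/N}$ satisfies $\pn w=0$ and
\begin{equation}\label{weq}
\pt w+\bu\cdot\nabla w\ge a\Delta w+(N-1)a\frac{|\nabla w|^2}w-(1+2|\nabla\bu|)w .
\end{equation}

\begin{lemma}[A Hardy-type inequality]\label{lem:hardy}
For a.e.\ $t$ and all $z\in H^1\cap L^\infty$,
\[
\io z^2|\nabla v|^2+c\io z^2vb\le4\io v^2|\nabla z|^2+C\io z^2(1+|q|).
\]
\end{lemma}

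\begin{proof}
We may assume $\mu'>0$. Testing \eqref{qeq} with $vz^2$ gives
\[
\io z^2\Big(|\nabla v|^2+W'(\phi)v+\frac{\mu'}2\psi(\B)v\Big)=\io qvz^2-2\io vz\nabla z\cdot\nabla v .
\]
By convexity, $W_0'(s)(1+s)\ge W_0(s)-W_0(-1)$, so $W'(\phi)v\ge-C$. Also $\psi(\B)\ge cb-C$. Young's inequality completes the proof.
\end{proof}

\subsection{Higher Integrability in Three Dimensions}

\begin{proposition}\label{prop:Lp}
Let $d=3$. There is $p>1$, depending only on $\mu$ and $\kappa$, such that $\|\B\|_{L^p(Q_T)}\le C$.
\end{proposition}

\begin{proof}
\emph{Step 1: An inequality for small powers.}
Let $\chi$ be the square of a Lipschitz function, and read $|\nabla\chi|^2/\chi$ as $4|\nabla\sqrt\chi|^2$. By \eqref{weq},
\begin{align*}
\io\chi\,\pt w\ge{}&(N-1)\io a\chi\frac{|\nabla w|^2}w-\io a\nabla w\cdot\nabla\chi\\
&-\io\chi(\nabla a+\bu)\cdot\nabla w-\io\chi w(1+2|\nabla\bu|).
\end{align*}
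By Young's inequality and Lemma \ref{lem:hardy} with $z^2=\chi w$, the third integral on the right is at most
\[
\frac14\io a\chi\frac{|\nabla w|^2}w+C_0\io v\Big(\chi\frac{|\nabla w|^2}w+w\frac{|\nabla\chi|^2}\chi\Big)+C\io\chi w(1+|q|+|\bu|^2).
\]
Here $C_0$ depends only on $A$ and $\underline a$, and not on $N$. Fix $N\ge3$ so large that $N_1=N-\frac54$ satisfies $N_1\underline a\ge8C_0$. Young's inequality with parameter $N_1$ in the second integral yields
\[
\io\chi\,\pt w\ge\frac{N_1}2\io\Big(a-\frac{2C_0v}{N_1}\Big)\chi\frac{|\nabla w|^2}w-\io\Big(\frac{\overline a}{2N_1}+C_0v\Big)w\frac{|\nabla\chi|^2}\chi-\io\chi wf,
\]
where $f=C(1+|q|+|\bu|^2+|\nabla\bu|)$ satisfies $\|f\|_2\le Cg^2$.

The coefficient $a-2C_0v/N_1$ is at least $\underline a/2$ and at least $\overline a-Cv$. It is therefore at least $\overline a/(1+Kv)$ for a large constant $K$. Enlarging $K$ and setting $\hat w=(1+Kv)w$, we obtain
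\begin{equation}\label{master}
\io\chi\,\pt w\ge\frac{\overline a}2\io\Big(N_1\chi\frac{|\nabla w|^2}{\hat w}-\frac{\hat w}{N_1}\frac{|\nabla\chi|^2}\chi\Big)-Cg^2\|\chi w\|_2 .
\end{equation}
From now on constants may depend on $N$.

\emph{Step 2: Extension to $\R^3$.}
Let $\Omega_\delta$ be the $\delta$-neighborhood of $\Omega$, and let $\sigma$ be the reflection in $\partial\Omega$ along normals. Extend $w,\hat w,v,b$ to $\Omega_\delta$ by composition with $\sigma$. Choose $\zeta\in C_c^\infty(\Omega_\delta;[0,1])$ with $\zeta=1$ on $\overline\Omega$, and put $Z=\zeta^2w$ and $\hat Z=\zeta^2\hat w$.

Given a positive $\chi\in C^\infty(\R^3)$, apply \eqref{master} to $\chi$ and to $((\chi\zeta^2)\circ\sigma)\,|\det\nabla\sigma|$. Change variables in the second inequality and add the two. The reflection changes lengths of gradients by factors $1+O(\delta)$. By Young's inequality, derivatives of $\zeta$ and of the Jacobian cost a factor $1+\varepsilon$ in the gradient terms and an error $C_{\varepsilon,\delta}\int_{\Omega_\delta}\chi w$. Fixing $\delta$ and $\varepsilon$ small, we get, with $N_2=N-\frac32$,
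\begin{equation}\label{master2}
\int_{\R^3}\chi\,\pt Z\ge\frac{\overline a}2\int_{\R^3}\Big(N_2\chi\frac{|\nabla Z|^2}{\hat Z}-\frac{\hat Z}{N_2}\frac{|\nabla\chi|^2}\chi\Big)-Cg^2\|\chi w\|_{L^2(\Omega_\delta)} .
\end{equation}
In the rest of the proof, unmarked integrals and norms involving $Z$ are over $\R^3$. By \eqref{basic}, $\|Z\|_N\le\|w\|_{L^N(\Omega_\delta)}\le C$.

\emph{Step 3: The critical level.}
Let $P_\tau=e^{\tau\Delta}$ be the heat semigroup on $\R^3$, and fix $\tau\in(0,1]$. Call $t$ \emph{good} if $\tau g(t)^2\le1$. At a good time, Lemma \ref{lem:hardy} with a cut-off function at scale $r=\sqrt\tau$ gives
\[
\int_{\Omega\cap\cB(x,r)}vb\le C(r+r^2\|q\|_3)\le Cr\qquad\text{for all }x\in\R^3 .
\]
Since $\sigma$ is bi-Lipschitz, the same holds with $\Omega_\delta$ in place of $\Omega$. We have $(vZ)^N\le Cvb\,1_{\Omega_\delta}$. Summing over cubes of side $r$ with Gaussian weights gives $P_\tau((vZ)^N)\le C/\tau$. By Jensen's inequality there is thus a constant $K_1>0$, independent of $\tau$, such that
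\begin{equation}\label{level}
P_\tau\hat Z\le U:=P_\tau Z+K_1\tau^{-1/N}\qquad\text{at good times.}
\end{equation}

\emph{Step 4: An estimate at each scale.}
Define, at all times,
\[
\vartheta=\tau^{1-2/N}U^{N-2},\qquad \chi=P_\tau\vartheta,\qquad Y=\int\vartheta\frac{|\nabla U|^2}U,
\]
\[
\cF=\frac{\tau^{1-2/N}}{N-1}\int\Big(U^{N-1}-(K_1\tau^{-1/N})^{N-1}\Big).
\]
Then $\cF'=\int\chi\,\pt Z$ and $0\le\cF\le\int\chi Z$.

We have $\vartheta\le C+C\tau^{1-2/N}(P_\tau Z)^{N-2}$ and $\|P_\tau Z\|_{2N}\le C\tau^{-3/(4N)}$. So the second summand has norm at most $C\tau^{(1-2/N)/4}\le C$ in $L^{2N/(N-2)}$. H\"older's inequality gives
\begin{equation}\label{weight}
\|wP_s\vartheta\|_{L^2(\Omega_\delta)}\le C\qquad\text{for all }s>0 .
\end{equation}
In particular $\cF\le C$.

At a good time, the Cauchy--Schwarz inequality for $P_\tau$ and \eqref{level} give
\[
|\nabla U|^2\le U\,P_\tau\Big(\frac{|\nabla Z|^2}{\hat Z}\Big),\qquad
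\frac{|\nabla\chi|^2}\chi\le P_\tau\Big(\frac{|\nabla\vartheta|^2}\vartheta\Big)=(N-2)^2P_\tau\Big(\vartheta\frac{|\nabla U|^2}{U^2}\Big).
\]
By the symmetry of $P_\tau$ and \eqref{level} again,
\[
\int\chi\frac{|\nabla Z|^2}{\hat Z}\ge Y,\qquad \int\hat Z\frac{|\nabla\chi|^2}\chi\le(N-2)^2Y .
\]
As $N_2>N-2$, the inequalities \eqref{master2} and \eqref{weight} imply
\begin{equation}\label{lyap}
cY\le\cF'+Cg^2 .
\end{equation}

At the other times we use $|\nabla P_\tau F|^2/P_\tau F\le C\tau^{-1}P_{2\tau}F$ for $F\ge0$, which follows from the form of the Gaussian kernel. Together with \eqref{weight} it yields
\[
Y+\int\hat Z\frac{|\nabla\chi|^2}\chi\le\frac C\tau\int ZP_{2\tau}\vartheta\le\frac C\tau\le Cg^2 .
\]
So \eqref{lyap} holds for a.e.\ $t$. Integrating it and using $U\ge P_\tau Z$, we find
\begin{equation}\label{scale}
\int_0^T\!\!\int(P_\tau Z)^{N-3}|\nabla P_\tau Z|^2\le C\tau^{-1+2/N},\qquad 0<\tau\le1 .
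\end{equation}

\emph{Step 5: Summation over the scales.}
Let $k=N+\frac14$. The heat equation gives
\[
\int Z^k=\int(P_1Z)^k+k(k-1)\int_0^1\!\!\int(P_\tau Z)^{5/4}(P_\tau Z)^{N-3}|\nabla P_\tau Z|^2\,\mathrm dx\,\mathrm d\tau .
\]
Since $\|P_\tau Z\|_\infty\le C\tau^{-3/(2N)}$, estimate \eqref{scale} implies
\[
\int_0^T\!\!\int Z^k\le C+C\int_0^1\tau^{-1+\frac2N-\frac{15}{8N}}\,\mathrm d\tau\le C .
\]
This proves the claim with $p=1+\frac1{4N}$.
\end{proof}

\subsection{Smoothing in Two Dimensions}
In both dimensions, testing \eqref{Beq} with $\B$ gives
\begin{equation}\label{L2}
\ddt\|\B\|_2^2+c\|\B\|_{H^1}^2\le C\big(1+\|\nabla\bu\|_2\|\B\|_4^2+\|\B\|_3^2\|\nabla v\|_6^2\big).
\end{equation}
For $d=2$ the last term is critical, because \eqref{ell} bounds $\phi$ only in terms of $\B$. We absorb it by a local smallness argument of the type used in \cite{St}.

\begin{proposition}\label{prop:2D}
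Let $d=2$. Then $\|\B(s)\|_2^2+\int_s^T\|\B\|_{H^1}^2\le C/s$ for $s\in(0,T)$, and $\B$ is bounded in $L^p(Q_T)$ for every $p<2$. If $\B_0\in L^2$, then $C/s$ can be replaced by $C(1+\|\B_0\|_2^2)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:hardy} to the logarithmic cut-off between $\cB(x,r)$ and $\cB(x,Lr)$:
\[
\int_{\Omega\cap\cB(x,r)}|\nabla v|^2\le\frac C{\ln L}+CLrg .
\]
Given $\varepsilon\in(0,1)$, this is at most $\varepsilon^2$ for a suitable $L$ and $r=c_\varepsilon/g\le1$. Apply the inequality $\|F\|_6^2\le C\|F\|_2\|F\|_{W^{1,3}}$ to $F=\eta\nabla v$, where $\eta$ runs through cut-off functions for a covering by balls of radius $r$ with bounded overlap. Taking cubes and summing gives
\[
\|\nabla v\|_6^6\le C\varepsilon^3\big(\|\nabla^2v\|_3^3+r^{-3}\|\nabla v\|_3^3\big).
\]
Since $\|\nabla v\|_3^2\le\|\nabla v\|_2\|\nabla v\|_6\le C\|\nabla v\|_6$, Young's inequality and \eqref{ell} yield
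\[
\|\nabla v\|_6^2\le C\varepsilon\|\B\|_3+C_\varepsilon g^{4/3}.
\]
Let $y=\|\B\|_2^2$. The Gagliardo--Nirenberg inequalities and $\|\B\|_1\le C$ give
\[
\|\B\|_3^3+y^2\le C\|\B\|_{H^1}^2,\qquad \|\B\|_3^2\le Cy^{2/3}\|\B\|_{H^1}^{2/3},\qquad \|\B\|_4^2\le Cy^{1/2}\|\B\|_{H^1}.
\]
For small $\varepsilon$, inequality \eqref{L2} therefore becomes
\[
y'+c\|\B\|_{H^1}^2+cy^2\le C+Cg^2y .
\]
Thus $\tilde y=y\exp(-C\int_0^tg^2)$ satisfies $\tilde y'+c\tilde y^2\le C$, and $y(s)\le C/s$. Gronwall's inequality gives the other $L^2$ estimates. Finally, $\|\B(s)\|_p^p\le Cs^{1-p}$ by interpolation with $L^1$.
\end{proof}

\subsection{Intervals of Regularity in Three Dimensions}
The second part of the next proposition follows Leray's argument \cite{Le}.

\begin{proposition}\label{prop:epoch}
Let $d=3$ and $4\mu(1)\max\mu'<\mu(-1)^2$. Then
\begin{equation}\label{43}
\int_0^T\big(\|\B\|_{4/3}^{4/3}+\|\B\|_2^{2/3}\big)\le C .
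\end{equation}
Suppose also that $\rho$ and $\nu$ are constant and that $\|\nabla\bu(t_0)\|_2+\|\B(t_0)\|_2\le L$. Then $\B$ is bounded in $L^\infty(t_0,t_1;L^2)\cap L^2(t_0,t_1;H^1)$, where $t_1=\min\{t_0+\tau_L,T\}$. The bound and $\tau_L>0$ depend on $L$ but not on $n$.
\end{proposition}

\begin{proof}
The hypothesis means $4A<\underline a$. Take $N=\frac32$ in \eqref{weq} and let $X=\io|\nabla w|^2/w$. By Lemma \ref{lem:hardy} with $z^2=w$,
\[
\io|\nabla a||\nabla w|\le A\Big(X+\frac14\io w|\nabla v|^2\Big)\le2AX+Cg\|w\|_2 .
\]
Integrating \eqref{weq} over $\Omega$ therefore gives $(\frac{\underline a}2-2A)X\le\ddt\io w+Cg\|w\|_2$. Moreover,
\[
\|w\|_2\le\|\sqrt w\|_3\|\sqrt w\|_6\le C(1+\sqrt X).
\]
Hence $\int_0^TX\le C$, and \eqref{43} follows from $w=b^{2/3}$.

Now let $\rho$ and $\nu$ be constant. Then $\bu$ solves the Galerkin system of the Navier--Stokes equations with force $\Div(\mu(\B-\I))+\frac\mu2\nabla\psi(\B)-\phi\nabla q$. Testing with $-\mathbb P\Delta\bu$ gives
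\[
\ddt\|\nabla\bu\|_2^2\le C\big(\|\nabla\bu\|_2^6+\|\B\|_{H^1}^2+\|\B\|_3^2\|\nabla v\|_6^2+g^2\big).
\]
By \eqref{ell}, $\|\nabla v\|_6^2\le C\|v\|_\infty\|v\|_{W^{2,3}}\le C(g+\|\B\|_3)$. We also have $\|\B\|_3^2\le C\|\B\|_2\|\B\|_{H^1}$ and $\|\B\|_4^2\le C\|\B\|_2^{1/2}\|\B\|_{H^1}^{3/2}$. Adding a large multiple $\Lambda$ of \eqref{L2}, we find that $y=1+\|\nabla\bu\|_2^2+\Lambda\|\B\|_2^2$ satisfies
\[
y'+\|\B\|_{H^1}^2\le Cy^3+Cg^2y .
\]
Since $\int_0^Tg^2\le C$, the claim follows by comparison with the corresponding ordinary differential equation.
\end{proof}

\section{Existence of Generalized Solutions}\label{sec:limit}

We now write $(\bu^n,\phi^n,q^n,\B^n)$ for the approximate solutions and pass to subsequences without relabeling. By Section \ref{sec:est} and \eqref{ell}, the functions $\B^n$, $\psi(\B^n)$, $W'(\phi^n)$ and $\nabla^2\phi^n$ are bounded in $L^p(Q_T)$ for some $p\in(1,2)$. In case (b) of Theorem \ref{thm:main} we take $p=4/3$.

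\subsection{Compactness}
\emph{The order parameter.}
By the Aubin--Lions lemma, $\phi^n\to\phi$ in $C([0,T];L^2)$ and a.e. Let $z$ be $\phi^n-\phi^k$ or $\phi^n(\cdot+h)-\phi^n$. Since $|z|\le2$, we have in space-time norms
\[
\|\nabla z\|_{L^2}^2\le\|z\|_{L^{p'}}\|\Delta z\|_{L^p}\le C\|z\|_{L^2}^{2/p'} .
\]
The first choice shows that $\nabla\phi^n\to\nabla\phi$ in $L^2(Q_T)$. For the second, the bound for $\pt\phi^n$ gives $\|z\|_{L^2}^2\le Ch\|\nabla z\|_{L^2}$. Hence
\begin{equation}\label{time-phi}
\|\phi^n(\cdot+h)-\phi^n\|_{L^2(Q_{T-h})}\le Ch^\alpha,\qquad \alpha=\frac p{p+1}>\frac12 .
\end{equation}
Fatou's lemma and (H3) give $|\phi|<1$ a.e. Thus $W'(\phi^n)\to W'(\phi)$ a.e.\ and in $L^1(Q_T)$.

\emph{The tensor.}
Fix $\lambda>0$ and write $R^n=R_\lambda(\B^n)$, extended by $R_\lambda(\B_0^n)$ to $t<0$. By Lemma \ref{lem:matrix}, $R^n$ is bounded in $L^\infty(Q_T)\cap L^2(0,T;H^1)$. By \eqref{Req}, $\pt R^n=\Div(a^n\nabla R^n)+F^n$ with $F^n$ bounded in $L^1(Q_T)$. For $t>h$, testing over $(t-h,t)$ with $z=R^n(t)-R^n(t-h)$ gives
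\[
\|z\|_2^2\le C_\lambda\int_{t-h}^t\big(\|F^n(s)\|_1+\|\nabla R^n(s)\|_2\|\nabla z\|_2\big)\,\mathrm ds .
\]
We integrate in $t$ and use the $L^\infty$ bound for $t<h$. The result is
\begin{equation}\label{time-R}
\|R^n-R^n(\cdot-h)\|_{L^2(Q_T)}\le C_\lambda\sqrt h .
\end{equation}

So $R_1(\B^n)$ converges in $L^2(Q_T)$ and a.e. The sublevel sets of $\psi$ are compact in the cone of positive definite matrices, and $\liminf\psi(\B^n)<\infty$ a.e.\ by Fatou's lemma. Hence $\B^n\to\B$ a.e., with $\B$ positive definite. By the $L^p$ bound, $\B^n\to\B$ and $\psi(\B^n)\to\psi(\B)$ in $L^1(Q_T)$. Moreover, $\ln\det\B^n$ and all $R_\lambda(\B^n)$ converge weakly in $L^2(0,T;H^1)$ to the corresponding functions of $\B$. We may also assume that $q^n\rightharpoonup q$ and $\bu^n\rightharpoonup\bu$ in this space.

\emph{The velocity.}
We argue as in \cite{ADG}. For fixed $j$, the functions $t\mapsto\io\rho^n\bu^n\cdot\bw_j$ are bounded in $H^1(0,T)$, by \eqref{weak-u} and \eqref{basic}. Hence $\mathbb P(\rho^n\bu^n)\to\mathbb P(\rho\bu)$ in $C_w([0,T];L^2_\sigma)$, and so strongly in $L^2(0,T;(H^1_0\cap L^2_\sigma)')$. Pairing with $\bu^n$ gives $\int_{Q_T}\rho^n|\bu^n|^2\to\int_{Q_T}\rho|\bu|^2$. Therefore $\bu^n\to\bu$ in $L^2(Q_T)$. The operators $\bw\mapsto\mathbb P(\rho(t)\bw)$ are symmetric, uniformly coercive on $L^2_\sigma$, and strongly continuous in $t$. It follows that $\bu\in C_w([0,T];L^2_\sigma)$ and $\bu(0)=\bu_0$.

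\subsection{Proof of Theorem \ref{thm:main}}
\emph{The momentum and Cahn--Hilliard equations.}
A solenoidal field in $C_c^\infty(\Omega)$ lies in the domain of every power of the Stokes operator, so its projections onto $X_n$ converge in $C^1(\overline\Omega)$. The convergences above therefore give parts (ii) and (iii) of Definition \ref{def:gen}. They also give (i), apart from the integrability of $\Gamma_\lambda$, which we prove next.

\emph{The renormalized equation.}
Fix $\lambda>0$. The fields $(\B^n+\lambda\I)^{1/2}\partial_iR^n$ are bounded in $L^2(Q_T)$ by Lemma \ref{lem:matrix}, and their first factor converges strongly in $L^2(Q_T)$. So they converge weakly to $(\B+\lambda\I)^{1/2}\partial_iR_\lambda$. Hence $\Gamma_\lambda\in L^1(Q_T)$ and
\begin{equation}\label{lsc}
\liminf_{n\to\infty}\int_{Q_T}(\Gamma_\lambda^n-\Gamma_\lambda):\CC\ge0\qquad\text{for all bounded }\CC\ge0 .
\end{equation}

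Let $\CC$ be a test function for \eqref{weak-R}. The approximate solutions satisfy \eqref{weak-R} with zero right-hand side. By Lemma \ref{lem:young}, \eqref{time-phi} and \eqref{time-R},
\[
|I_h(\mu^n\CC,R^n)-I_0(\mu^n\CC,R^n)|\le Ch^{\alpha-1/2}
\]
uniformly in $n$. For fixed $h$ we have $I_h(\mu^n\CC,R^n)\to I_h(\mu\CC,R_\lambda)$. Thus $I_0(\mu\CC,R_\lambda)$ exists and is the limit of $I_0(\mu^n\CC,R^n)$.

Since $R^n$ and $\B^nR^n$ converge boundedly a.e., all other terms converge to their expected limits, except possibly the one with $\Gamma_\lambda^n$. Consequently
\[
\int\CC:\mathrm d\fn_\lambda:=\lim_{n\to\infty}2\kappa\int_{Q_T}(\Gamma_\lambda^n-\Gamma_\lambda):\CC
\]
exists for every $\lambda$, along the same subsequence. This functional is bounded in the supremum norm and nonnegative by \eqref{lsc}. It defines the required measure, and \eqref{weak-R} holds.

\emph{The energy inequality.}
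Take $\CC=\theta\I$ with functions $\theta$ of time that increase to $1_{[0,t)}$. This gives
\[
\liminf_{n\to\infty}\kappa\int_{Q_t}\tr\Gamma_\lambda^n\ge\kappa\int_{Q_t}\tr\Gamma_\lambda+\frac12\tr\fn_\lambda\big(\overline\Omega\times[0,t)\big).
\]
The last term is measurable in $\lambda$, being an iterated limit of measurable functions. Integrate in $\lambda$, using Fatou's lemma and \eqref{Gdef}. The other terms of $\cE(t)+\int_0^t\cD$ are lower semicontinuous for a.e.\ $t$, and \eqref{energy} follows.

\emph{The initial tensor.}
The bounds \eqref{time-phi} and \eqref{time-R} persist in the limit. Let $\mu_0=\mu(\phi_0)$ and $\theta=(1-t/\delta)_+$, and let $\CC_0$ be smooth, symmetric and independent of time. Put $\varepsilon_\delta=\sup_{t\le\delta}\|\phi(t)-\phi_0\|_2$, which tends to $0$ with $\delta$. For $f=\theta(\mu-\mu_0)\CC_0$ we have
\[
\varpi_f(h)\le Ch^\alpha+Ch\delta^{-1/2}\varepsilon_\delta,\qquad |I_\delta(f,R_\lambda)|\le C\varepsilon_\delta .
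\]
Lemma \ref{lem:young} with $h=\delta$ shows that $I_0(f,R_\lambda)\to0$. Hence \eqref{weak-R} with $\CC=\theta\CC_0$ gives
\begin{equation}\label{layer}
\lim_{\delta\downarrow0}\frac1\delta\int_0^\delta\!\!\io\mu_0\big(R_\lambda(\B_0)-R_\lambda(\B)\big):\CC_0=\int_{\overline\Omega\times\{0\}}\CC_0:\mathrm d\fn_\lambda .
\end{equation}

Let $\delta_k\to0$ and $(\B^k,\phi^k)(x,s)=(\B,\phi)(x,\delta_ks)$ for $s\in(0,1)$. Since $\psi(\B^k)$ is bounded in $L^1$, a subsequence of $\B^k$ generates a Young measure on the positive definite matrices. Let $\langle\cdot\rangle$ denote its expectation, averaged over $s$. By \eqref{layer}, the restriction of $\fn_\lambda$ to $t=0$ has density $\mu_0(R_\lambda(\B_0)-\langle R_\lambda\rangle)$. In particular $\langle R_1\rangle\le R_1(\B_0)$.

We have $\int_0^\infty\tr(R_\lambda(\B_0)-R_\lambda(\B))\,\mathrm d\lambda=\ln\det\B-\ln\det\B_0$, and Lemma \ref{lem:matrix} justifies the use of Fubini's theorem. The non-elastic part of $\cE$ is lower semicontinuous at $t=0$. Averaging \eqref{energy} over $(0,\delta_k)$ therefore gives
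\begin{equation}\label{layer2}
\limsup_{k\to\infty}\int_0^1\!\!\io\mu(\phi^k)\psi(\B^k)+\io\mu_0\big(\langle\ln\det\B\rangle-\ln\det\B_0\big)\le\io\mu_0\psi(\B_0).
\end{equation}
The first term is at least $\io\mu_0\langle\psi\rangle$, so $\io\mu_0\tr(\langle\B\rangle-\B_0)\le0$. On the other hand,
\[
(\B-\B_0)R_1(\B-\B_0)=\B-\B_0+(\B_0+\I)\big(R_1-R_1(\B_0)\big)(\B_0+\I),
\]
where $R_1=R_1(\B)$ and the left-hand side is a matrix product. Hence the expectation of this positive semidefinite product is at most $\langle\B\rangle-\B_0$. It must vanish, so the Young measure is the Dirac mass at $\B_0$, and $\B^k\to\B_0$ in measure. By \eqref{layer2} and Scheff\'e's lemma, $\psi(\B^k)$ is equi-integrable. Vitali's theorem now gives \eqref{initial}.

\emph{Parts \textup{(a)} and \textup{(b)}.}
Suppose that a subsequence of $\B^n$ is bounded in $L^\infty(t_0,t_1;L^2)\cap L^2(t_0,t_1;H^1)$. It is then bounded in $L^{10/3}(\Omega\times(t_0,t_1))$ and converges strongly in $L^2$ there. Since $\bu^n$ and $\nabla\phi^n$ also converge strongly in $L^2$, we can pass to the limit in \eqref{weak-B}. So \eqref{Beq} holds weakly on $[t_0,t_1]$. Part (a) now follows from Proposition \ref{prop:2D} and from \eqref{ell} with $r=2$.

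In the setting of (b), Fatou's lemma and \eqref{43} give
\[
\liminf_{n\to\infty}\big(\|\nabla\bu^n(t_0)\|_2+\|\B^n(t_0)\|_2\big)<\infty\qquad\text{for a.e.\ }t_0 .
\]
For each such $t_0$, Proposition \ref{prop:epoch} provides an interval $[t_0,t_1]$ as above. Let $\mathcal O$ be the union of the open intervals $(t_0,t_1)$. Any such $t_0$ outside $\mathcal O$ is the left endpoint of a component of $\mathcal O$, and there are only countably many of these. Hence $\mathcal O$ has full measure. \qed

\subsection{Proof of Proposition \ref{prop:consistent}}\label{sec:consistency}
Consider the residual measure on $\overline\Omega\times(0,T)$,
\[
\mathfrak r=\big(\mu(\pt\B+\bu\cdot\nabla\B-\LL)-\kappa\Delta\B\big)\,\mathrm dx\,\mathrm dt+\kappa\,\pn\B\,\mathrm dS\,\mathrm dt .
\]
The chain rule and integration by parts in \eqref{weak-R} give
\[
\fn_\lambda=R_\lambda\,\mathfrak r\,R_\lambda+\mu_0\big(R_\lambda(\B_0)-R_\lambda(\B(0))\big)\,\mathrm dx\otimes\delta_{t=0}.
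\]
Thus $\mathfrak r\ge0$ and $\B(0)\ge\B_0$. The assumed regularity justifies the tests that lead to the energy identity, which now reads
\[
\cE(t)+\int_0^t\cD=\cE_0+\io\frac{\mu_0}2\big(\psi(\B(0))-\psi(\B_0)\big)+\frac12\int_{\overline\Omega\times(0,t)}(\I-\B^{-1}):\mathrm d\mathfrak r .
\]
Since $\int_0^\infty R_\lambda^2\,\mathrm d\lambda=\B^{-1}$, the defect term in \eqref{energy} equals
\[
\frac12\int_{\overline\Omega\times(0,t)}\B^{-1}:\mathrm d\mathfrak r+\io\frac{\mu_0}2\big(\ln\det\B(0)-\ln\det\B_0\big).
\]
So \eqref{energy} reduces to $\tr\mathfrak r(\overline\Omega\times(0,t))+\io\mu_0\tr(\B(0)-\B_0)\le0$. Hence $\mathfrak r=0$ and $\B(0)=\B_0$. \qed

\section{Nonexistence of Weak Solutions in Three Dimensions}\label{sec:non}

\subsection{A Stretching Flow}
By Gavrilov's theorem \cite{Ga}, there is a nonzero solenoidal field $\bU\in C_c^\infty(\cB(0,1);\R^3)$ such that $\bU\cdot\nabla\bU$ is a gradient. Let $X_t$ be its flow. The next lemma uses an averaging idea familiar from Newman's theorem on periodic maps \cite{Ne}.

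\begin{lemma}\label{lem:stretch}
For every $j\in\mathbb N$ there are $T_j>0$, a positive semidefinite $\Psi_j\in C_c^\infty(\cB(0,1))$ with $\|\Psi_j\|_2\le2^{-j}$, and a smooth symmetric solution $\CC_j$ of
\[
\pt\CC_j+\bU\cdot\nabla\CC_j+\nabla\bU^\top\CC_j+\CC_j\nabla\bU=0,
\]
compactly supported in $\cB(0,1)$, such that $\|\CC_j(T_j)\|_2=1$ and $\int\Psi_j:\CC_j(0)\ge j$.
\end{lemma}

\begin{proof}
We first show that $\sup_{t>0}\|\nabla X_t\|_\infty=\infty$. Suppose not, and let $\overline X_s=\frac1s\int_0^sX_t\,\mathrm dt$. Since $\nabla X_t\,\bU=\pt X_t$, we have $\nabla\overline X_s\,\bU=(X_s-\mathrm{id})/s\to0$ as $s\to\infty$. Hence $\det\nabla\overline X_s\to0$ boundedly on $\{\bU\ne0\}$. On $\{\bU=0\}$ the map $\overline X_s$ is the identity, so $\det\nabla\overline X_s=1$ a.e.\ there. The determinant is a null Lagrangian, so $\int(\det\nabla\overline X_s-1)=0$. This forces $\bU=0$, a contradiction.

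By concentrating $\Psi_j$ near a point of large stretching, we can therefore arrange that $\Psi(t)=(\nabla X_t\Psi_j\nabla X_t^\top)\circ X_t^{-1}$ satisfies $\|\Psi(T_j)\|_2\ge j$. Solve the equation for $\CC_j$ by characteristics, with $\CC_j(T_j)=\Psi(T_j)/\|\Psi(T_j)\|_2$. It is the adjoint of the equation for $\Psi$, so $\int\Psi:\CC_j$ is constant in time.
\end{proof}

\subsection{Proof of Theorem \ref{thm:non}}
Let $\beta=22/9$. Fix disjoint balls compactly contained in $\Omega$, with centers $x_j$. We choose smaller radii $r_j\le1$ inductively, subject to
\[
r_j\le r_{j-1}/2,\qquad r_j^{5-2\beta}\le r_{j-1},\qquad t_j:=T_jr_j^\beta\le1/j,
\]
and to one more smallness condition stated at the end. Set $\phi_0=0$ and
\[
\bu_0=\sum_ir_i^{1-\beta}\,\bU\Big(\frac{x-x_i}{r_i}\Big),\qquad
\B_0=\I+\sum_ir_i^{-3/2}\,\Psi_i\Big(\frac{x-x_i}{r_i}\Big).
\]
Both series converge in $L^2$, and the data are admissible.

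Suppose that a weak solution exists on $[0,T]$. Fix $j>1/T$, write $r=r_j$, and let $t\le t_j$. Below, $X\lesssim Y$ means $X\le MK_jY$. Here $M$ may depend on the solution but not on $j$. The constant $K_j$ may depend on $j$ and on $r_1,\dots,r_{j-1}$, but neither on the solution nor on $r_i$ for $i\ge j$.

\emph{Step 1: The free energy barely decreases.}
Taking $\xi=\phi(t)$ in \eqref{weak-phi} gives $\|\phi(t)\|_2\le Mt^{1/4}$. Let $\overline\B$ be defined like $\B_0$, with the sum restricted to $i<j$. By convexity,
\[
\psi(\B)\ge \ell(\B):=\psi(\overline\B)+(\I-\overline\B^{-1}):(\B-\overline\B).
\]
The smooth test function $\I-\overline\B^{-1}$ in \eqref{weak-B} gives $|\io(\ell(\B(t))-\ell(\B_0))|\lesssim t^{1/2}$. Since the supports are disjoint, $\ell(\B_0)=\psi(\overline\B)$ and
\[
\io\big(\psi(\B_0)-\psi(\overline\B)\big)\le\io\tr(\B_0-\overline\B)\le Cr^{3/2}.
\]
Moreover, $\|\ell(\B(t))\|_2\lesssim1$, $|\mu(\phi)-\mu(0)|\le C|\phi|$ and $W(\phi)\ge W(0)-C|\phi|$. Thus $\io(\frac\mu2\psi(\B)+W(\phi))$ lies below its initial value by at most $MK_jr^{\beta/4}$. The energy inequality gives, for a.e.\ $t\le t_j$,
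\begin{equation}\label{kinetic}
\frac\rho2\|\bu(t)\|_2^2-\frac\rho2\|\bu_0\|_2^2+\frac12\|\nabla\phi(t)\|_2^2+\nu\int_0^t\|\nabla\bu\|_2^2\lesssim r^{\beta/4}.
\end{equation}

\emph{Step 2: The velocity stays close to the Euler flow.}
Let $\overline\bu$ be the sum of the first $j$ terms of $\bu_0$. It is a smooth steady Euler flow, and
\begin{gather*}
\|\bu_0-\overline\bu\|_2^2\le Cr,\qquad \|\nabla\overline\bu\|_\infty\le Cr^{-\beta},\\
\|\nabla\overline\bu\|_2\le Cr^{3/2-\beta},\qquad \|\Delta\overline\bu\|_2\le Cr^{1/2-\beta},
\end{gather*}
where $C$ depends only on $\bU$. Put $\mathbf z=\bu-\overline\bu$ and take $\bw=\overline\bu$ in \eqref{weak-u}, noting that $\bJ=0$.

Since $\overline\bu\cdot\nabla\overline\bu$ is a gradient, $\io\bu\otimes\bu:\nabla\overline\bu=\io\mathbf z\otimes\mathbf z:\nabla\overline\bu$. The elastic stress contributes at most $Mt\|\nabla\overline\bu\|_2\lesssim r^{3/2}$. The capillary term equals $\int_0^t\io(\frac\mu2\nabla\psi(\B)-\phi\nabla q)\cdot\overline\bu$, whose modulus is at most $Mt^{1/2}$. Subtracting from \eqref{kinetic}, we see that
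\[
e(t)=\frac\rho2\|\mathbf z(t)\|_2^2+\frac12\|\nabla\phi(t)\|_2^2+\nu\int_0^t\|\nabla\mathbf z\|_2^2
\]
satisfies
\begin{align*}
e(t)&\le MK_jr^{\beta/4}+\int_0^t\!\!\io\big(\nu\Delta\overline\bu\cdot\mathbf z-\rho\,\mathbf z\otimes\mathbf z:\nabla\overline\bu\big)\\
&\le MK_jr^{\beta/4}+CT_jr+Cr^{-\beta}\int_0^te .
\end{align*}
The Gronwall factor is at most $\exp(CT_j)$ and does not depend on the solution. Hence $e(t)\lesssim r^{\beta/4}$ for a.e.\ $t\le t_j$.

\emph{Step 3: The tensor grows.}
Insert $\CC(x,t)=r^{-3/2}\CC_j((x-x_j)/r,\,t/r^\beta)$ in \eqref{weak-B}. By Lemma \ref{lem:stretch},
\[
\Big[\io\B:\CC\Big]_0^{t_j}=\int_0^{t_j}\!\!\io\Big(\B:(\mathbf z\cdot\nabla)\CC+2(\nabla\mathbf z\,\B):\CC-(\B-\I):\CC-\kappa\nabla\B:\nabla\frac\CC\mu\Big).
\]
On $[0,t_j]$ we have $\|\CC\|_2+r\|\nabla\CC\|_2\lesssim1$ and $\|\CC\|_\infty+r\|\nabla\CC\|_\infty\lesssim r^{-3/2}$. Use Step 2 and $\B\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. Up to a factor $MK_j$, the four terms are bounded by
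\[
r^{\frac{9\beta}8-\frac52},\qquad r^{\frac{5\beta}8-\frac32},\qquad r^\beta,\qquad r^{\frac\beta2-1}+r^{\frac{5\beta}8-\frac32}.
\]
The smallest of these exponents is $\frac{5\beta}8-\frac32=\frac1{36}$. Also $\|\CC(t_j)\|_2=1$ and $\io\B_0:\CC(0)\ge j-K_jr^{3/2}$. Therefore
\[
\|\B(t_j)\|_2\ge j-MK_jr_j^{1/36}.
\]
The last condition on $r_j$ is $K_jr_j^{1/36}\le1$. It can be imposed because $K_j$ is determined before $r_j$ is chosen. Then $\|\B(t_j)\|_2\ge j-M$ for all large $j$, which contradicts $\B\in C_w([0,T];L^2)$. \qed

\end{document}
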